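\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem2}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\title{Murre decompositions of smooth varieties fibred by quadrics over a threefold}
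\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a smooth projective complex variety which is a flat family of quadrics over a smooth projective threefold $B$. If $-K_B$ is pseudo-effective, for instance if $B$ is Fano, toric, abelian or Calabi--Yau, we construct a self-dual Chow--K\"unneth decomposition of $X$ that satisfies Murre's conjectures (B) and (D) and the motivic Lefschetz conjecture. The quadrics may have any dimension and any degenerations. The same holds over every threefold that itself has such decompositions, provided that some multiple of the discriminant moves. The main new case is that of even-dimensional quadrics, where the motive of $X$ involves a double cover of $B$ which is usually singular and of general type.
\end{abstract}

\section*{Introduction}

Let $X$ be a smooth projective complex variety of dimension $d$, with rational Chow groups $CH_l(X)$ and rational homology groups $H_i(X)$. Murre \cite{Murre2} made the following conjectures. \medskip

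(A) The class of the diagonal is a sum of mutually orthogonal idempotents $\pi_0,\ldots,\pi_{2d}$ of $CH_d(X\times X)$ with $(\pi_i)_*H_*(X)=H_i(X)$.

(B) The action of $\pi_i$ on $CH_l(X)$ is zero unless $2l\le i\le d+l$.

(C) The filtration of $CH_l(X)$ by the successive kernels of $\pi_{2l},\pi_{2l+1},\ldots$ is the same for all choices of the $\pi_i$.

(D) The kernel of $\pi_{2l}$ on $CH_l(X)$ is the group of homologically trivial cycles. \medskip

Following Vial \cite{Vial1}, we call idempotents satisfying (A), (B) and (D) a \emph{Murre decomposition}, and we call it \emph{self-dual} if $\pi_{2d-i}={}^t\pi_i$. It satisfies the \emph{motivic Lefschetz conjecture} for an ample class $h$ if
$$\pi_i\circ h^{d-i}\circ\pi_{2d-i} : (X,\pi_{2d-i})\longrightarrow (X,\pi_i,d-i)$$
is an isomorphism for all $i\le d$. We say that $X$ \emph{has property} (ML) if, for each ample class $h$, it has a self-dual Murre decomposition satisfying the motivic Lefschetz conjecture for $h$. This property implies Grothendieck's standard conjectures for $X$. \medskip

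A \emph{quadric bundle} will be a flat morphism $f:X\to B$ of connected smooth projective complex varieties whose closed fibres are quadric hypersurfaces of dimension $n\ge 1$. After the work of del Angel and M\"uller-Stach \cite{dAMS1} and of Nagel and Saito \cite{NS} on conic bundles over surfaces, Vial proved

\begin{theorem2}[Vial \cite{Vial1}]
The total space of a quadric bundle over a curve or a surface has property {\rm (ML)}.
\end{theorem2}

He then obtained a partial extension to threefolds.

\begin{theorem2}[Vial {\cite[\S 4]{Vial2}}]
Let $X\to B$ be a quadric bundle of odd relative dimension over a threefold. If $B$ has a Murre decomposition, then so does $X$.
\end{theorem2}

The parity matters for the following reason. The motive of $X$ is the sum of $n+1$ twisted copies of the motive of $B$ and of a twist of a motive $M$. If $n$ is odd, $M$ is a summand of the motive of a surface, and Murre's theorem on surfaces \cite{Murre1} can be used. If $n$ is even, $M$ has dimension three. It is governed by the double cover of $B$ that parametrises the rulings of the fibres. This cover is branched along the \emph{discriminant} $\Delta$, the reduced divisor of singular fibres. It is usually of general type, and for threefolds of general type even the algebraicity of the K\"unneth projectors is an open problem. Our first result has no parity assumption.

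\begin{theorem2}[Corollary \ref{cor}]\label{introcor}
Let $B$ be a smooth projective threefold such that $-K_B$ is pseudo-effective, or which is simply connected with $b_2(B)=1$. Then the total space of every quadric bundle over $B$ has property {\rm (ML)}. In particular it satisfies the standard conjectures.
\end{theorem2}

This applies to $\PP^3$, to all Fano, toric, abelian and Calabi--Yau threefolds, and to all three-dimensional complete intersections. It follows from a statement over an arbitrary threefold, in which $\kappa$ denotes the Iitaka dimension.

\begin{theorem2}[Theorem \ref{main}]\label{intromain}
Let $X\to B$ be a quadric bundle over a threefold that has property {\rm (ML)}. Assume that the relative dimension is odd, or that $\kappa(B,\Delta)\ge1$, or that $K_B+\frac12\Delta$ is not big. Then $X$ has property {\rm (ML)}.
\end{theorem2}

The main observation is that an anti-invariant holomorphic two-form on the resolved double cover vanishes on every surface lying over $\Delta$. If a multiple of $\Delta$ moves, the form therefore vanishes on a whole pencil of surfaces. Such forms are accounted for by the Albanese variety of the generic member of the pencil. The correspondences that have to be inverted then lie in a quotient of the endomorphism algebra of an abelian variety. This replaces Kimura's finite-dimensionality, which is not known for $X$. Section \ref{forms} develops this argument and section \ref{quadrics} applies it to quadric bundles.

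Let us mention other related work. Bouali \cite{Bouali} made the decomposition explicit for odd-dimensional quadrics over a surface. Cavicchi, D\'eglise and Nagel \cite{CDN} decomposed the \emph{relative} motive of a quadric bundle, over a base of any dimension, when the bundle is sufficiently general or its discriminant has normal crossings. A relative decomposition does not separate the cohomological degrees of $M$, which is the problem here. Tankeev \cite{Tankeev} proved the Lefschetz standard conjecture for threefolds that are not of general type, and Chow--K\"unneth decompositions for several classes of threefolds were constructed in \cite{dAMS1,dAMS2}. As an auxiliary step we need an equivariant form of such results modulo rational equivalence; we prove it by going through the classification of threefolds, as Tankeev does. Our use of two-forms is in the spirit of de Franchis' theorem on irregular double planes and of the vanishing theorems for cyclic covers \cite{EV}.

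One would like to know that (ML) always passes from the threefold $B$ to $X$. We do not prove this. The case left open is that of even-dimensional quadrics with $\kappa(B,\Delta)=0$ whose double cover is of general type and carries anti-invariant two-forms. Our analysis of $M$ does not use (ML) for $B$, and proposition \ref{sharp} shows that extending it to the remaining case would prove the standard conjectures for all threefolds. As in \cite{Vial1}, conjecture (C) is not established.

\paragraph{Notations.} Varieties are smooth, projective and complex unless otherwise stated. Auxiliary varieties may be disconnected. Motives are covariant Chow motives with rational coefficients, so that $\h(\PP^1)=\un\oplus\un(1)$ and
$$\Hom(\h(V)(a),\h(W)(b))=CH_{\dim V+a-b}(V\times W).$$
A motive is \emph{effective} if it is a direct summand of some $\h(V)$. We set $CH_l(M)=\Hom(\un(l),M)$ and $CH^l(M)=\Hom(M,\un(l))$. A morphism $v$ has a transpose ${}^tv$ and acts on cohomology by $v^*$. We omit twists, and often the sign $\circ$, when composing morphisms. The graph of a map $g$ is $\Gamma_g$. A class $c\in CH^k(V)$ also denotes the morphism $\h(V)\to\h(V)(k)$ of multiplication by $c$, which is its own transpose.

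\section{Motives of dimension three and holomorphic two-forms}\label{forms}

We give a criterion, in terms of two-forms, for a motive of dimension three to have a self-dual Murre decomposition. \medskip

By \cite{Murre1} and \cite[\S4]{Scholl}, the motive of a smooth projective variety $V$ over any field has direct summands $\h_0(V)$ and $\h_1(V)$ carrying $H_0(V)$ and $H_1(V)$. Their endomorphisms are determined by the action on homology, and $\h_1(V)$ is a direct summand of the $\h_1$ of a curve. By \cite{KMP}, the motive of a complex surface $S$ decomposes as
\begin{equation}\label{surface}
\h(S)=\h_0(S)\oplus\h_1(S)\oplus\tr(S)\oplus P(1)
\end{equation}
with $P$ effective. Here $\tr(S)=(S,\pi^{tr})$ with $\pi^{tr}={}^t\pi^{tr}$, and the cohomology of $\tr(S)$ is the transcendental part of $H^2(S)$. If $S$ is birationally ruled, then $\tr(S)=0$.

We say that a motive is \emph{of type} $0$, $1$ or $2$ if it is a direct summand of $\un^{\oplus r}$, of the $\h_1$ of a curve, or of some $\tr(S)$, respectively. If $T$ is of type $i$, then so is $T':=T^\vee(i)$.

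\begin{lemma}\label{vanishing}
Let $P$ be effective and let $T_i$ be of type $i$, for $i=0,1,2$.

{\rm (i)} The cycle class map is injective on $CH^0(P)$. It is injective on $CH^1(P)$ if $H^1(P)=0$.

{\rm (ii)} We have $\Hom(P(1),T_i)=0$, and $\Hom(T_j,T_i)=0$ for $j>i$.
\end{lemma}
\begin{proof}
Part (i) holds because an idempotent that acts as zero on $H^1(V)$ acts as zero on $\Pic^0(V)\otimes\Q$. The groups in (ii) are $CH^{i-1}(P\otimes T_i')$ and $CH^i(T_j\otimes T_i')$. The motive $P\otimes T_i'$ has no cohomology in degrees less than $i$ and, if $i=2$, no Hodge class in degree $2$. The motive $T_j\otimes T_i'$ has cohomology only in degree $i+j>2i$. In both cases (i) applies.
\end{proof}

A motive is \emph{of abelian type} if it is a direct summand of a sum of twists of motives of products of curves.

\begin{lemma}\label{abelian}
{\rm (i)} An endomorphism of a motive of abelian type is algebraic over $\Q$.

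{\rm (ii)} Let $L:P_1\oplus Q_1\to P_2\oplus Q_2$ be bijective on homology. If $Q_1$ and $Q_2$ are of abelian type and the component $P_1\to P_2$ is an isomorphism, then $L$ is an isomorphism.
\end{lemma}
\begin{proof}
Homologically trivial endomorphisms of motives of abelian type are nilpotent \cite{Kimura}, so (i) follows from the Cayley--Hamilton theorem. For (ii), row and column operations reduce us to the case $P_1=P_2=0$. Modulo homological equivalence, motives of abelian type form a semisimple abelian category \cite{Lieberman,Jannsen}. So $L$ is invertible modulo homological equivalence, hence invertible by nilpotence.
\end{proof}

For $\gamma,\gamma':\h(V)\to\h(W)$ we write $\gamma\equiv\gamma'$ if $\gamma-\gamma'$ is supported on $E\times W$ for a divisor $E\subset V$. This is equality of birational correspondences \cite{KS}. If $V$ and $W$ map to a common base $B$, a \emph{relative correspondence} is a class in $CH_*(V\times_BW)$. Relative correspondences can be composed \cite[\S2]{CH}, compatibly with push-forward to $V\times W$ and with restriction to the generic fibre.

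\begin{lemma}\label{birational}
{\rm (i)} If $\gamma\equiv0$, then $\gamma^*$ kills holomorphic forms, and $v\gamma=0$ for every morphism $v$ from $\h(W)$ to a motive of type $2$.

{\rm (ii)} If $M$ is effective and $g:\h(V)\to M$ is surjective on $CH_0$, then $g^*$ is injective on $H^{2,0}(M)$.

{\rm (iii)} Let $S$ be a surface, each of whose components maps onto $\PP^1$. For every $\gamma\in CH_2(S\times_{\PP^1}S)$, the element $\pi^{tr}\gamma\pi^{tr}$ of $\End(\tr(S))$ is algebraic over $\Q$.
\end{lemma}
\begin{proof}
(i) The morphism $\gamma$ factors through $\h(\widetilde E)(1)$, where $\widetilde E$ is a resolution of $E$. This motive has no cohomology of type $(k,0)$, and lemma \ref{vanishing} gives the second claim.

(ii) This is the argument of Bloch and Srinivas \cite{BS}. Write $M=(Z,r)$ and choose a countable field of definition $k$. Let $\eta$ be a generic point of $Z$ over $k$ and embed $k(\eta)$ in $\C$. Then $r_*\eta=g_*y$ for some $y\in CH_0(V_\C)$. By specialising and taking a norm we may assume that this holds over $k(\eta)$. Taking closures gives $s:\h(Z)\to\h(V)$ with $r\equiv gs$. By (i), $s^*g^*$ is the identity on $H^{2,0}(M)$.

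(iii) By \eqref{surface} and lemma \ref{vanishing}, the map $\gamma\mapsto\pi^{tr}\gamma\pi^{tr}$ is a ring homomorphism. By (i) and transposition, it kills the subvarieties whose image under one of the two projections has dimension less than $2$. The quotient of $CH_2(S\times_{\PP^1}S)$ by these is $\End(\Pic^0_C)\otimes\Q$, where $C$ is the generic fibre of $S\to\PP^1$. It has finite dimension.
\end{proof}

\begin{definition}
A \emph{self-dual motive of dimension $k$} is an effective motive of the form $M=(X,p,-m)$ with $p={}^tp$ and $\dim X=k+2m$. Thus $M^\vee(k)=M$. Murre decompositions of $M$ are defined as for varieties of dimension $k$.

Let $k=3$ and let $\lambda:M\to M(1)$ be a morphism. We say that $(M,\lambda)$ \emph{satisfies} (L) if there are a motive $T$ of type $2$ and a morphism $v:M\to T$ such that $v^*:H^{2,0}(T)\to H^{2,0}(M)$ is bijective and $v\,\lambda\,{}^tv:T^\vee(3)\to T(1)$ is an isomorphism.
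\end{definition}

If $H^{2,0}(M)=0$, then (L) holds with $T=0$. Note also that, for a decomposition $M=\bigoplus M_i$ as in (A), condition (D) says that $CH_l(M_{2l})$ injects into homology.

\begin{proposition}\label{assemble}
Let $M$ be a self-dual motive of dimension $k$. Assume that $k=2$, or that $k=3$ and $(M,\lambda)$ satisfies {\rm (L)}. Then $M$ has a self-dual Murre decomposition $M=\bigoplus_{i=0}^{2k}M_i$ with $M_0$ of type $0$ and $M_1$ of type $1$. If $k=3$, then $M_2=T\oplus\un(1)^{\oplus r}$ and the projection $M\to T$ is $v$.
\end{proposition}
\begin{proof}
Write $M=(Z,q)$. For $i=0,1$, the endomorphism of $\h_i(Z)$ induced by $q$ is idempotent, since it is so on homology. Its image $M_i$ is of type $i$, and we get a split surjection $M\to M_i$ that is bijective on $H_i$.

If $k=3$, the morphism $v$ has the section $\lambda\,{}^tv\,(v\lambda\,{}^tv)^{-1}$, and $H^2(M)$ is the direct sum of $v^*H^2(T)$ and of the space of Hodge classes. The Hodge classes of $H^2(M)$ and those of $H_2(M)$ are algebraic and are in perfect duality. They give a split surjection $M\to\un(1)^{\oplus r}$.

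Let $P=M_0\oplus M_1$ if $k=2$, and $P=M_0\oplus M_1\oplus T\oplus\un(1)^{\oplus r}$ if $k=3$. We have a morphism $w:M\to P$ which is bijective on $H_i$ for $i<k$. By lemma \ref{vanishing}, the composite of $w$ with the sum of the sections above is triangular with identities on the diagonal. Hence $w$ has a section $u$.

The motive $P^\vee(k)$ has the form $P_1(1)$ with $P_1$ effective and $H^0(P_1)=0$. So $w\,{}^tw=0$ by lemma \ref{vanishing}. Replace $u$ by $u-\frac12\,{}^tw\,{}^tu\,u$. We then have
$$wu=\id,\qquad w\,{}^tw=0,\qquad {}^tu\,u=0.$$
For $i<k$, let $\epsilon_i$ be the projector of $P$ onto its part of degree $i$. Put $\pi_i=u\epsilon_iw$ and $\pi_{2k-i}={}^t\pi_i$. These are mutually orthogonal idempotents lifting the K\"unneth projectors. Let $\pi_k$ be the complementary idempotent.

It remains to check (B) and (D). For $l=0$, the motives $M_i$ with $i>k$ have no zero-cycles because they are summands of $P_1(1)$, and $CH_0(M_0)$ injects into homology. For $l\ge k-1$, use $CH_l(M_i)=CH^{k-l}(M_{2k-i})$ and lemma \ref{vanishing}(i). Finally let $k=3$ and $l=1$. The group $CH_1$ vanishes for $M_0$, $M_1$ and $T$ by lemma \ref{vanishing}(ii). It vanishes for $M_5$ and $M_6$, since $M_5(-2)$ and $M_6(-2)$ are effective. It injects into homology for $\un(1)^{\oplus r}$.
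\end{proof}

Let $Y$ have pure dimension three and let $t$ be a rational function that is non-constant on each component. We consider two subspaces of $H^{2,0}(Y)$. The first is
$$\Omega_t=\{\omega : dt\wedge\omega=0\},$$
the space of forms that vanish on the level surfaces of $t$. The second, $\Omega_\ab$, is spanned by the traces $\theta_*(\alpha\wedge\beta)$, where $\theta:W\to Y$ is a generically finite morphism from a threefold and $\alpha,\beta\in H^{1,0}(W)$. Both are birational invariants.

\begin{proposition}\label{criterion}
Let $\iota$ be an automorphism of $Y$ with $\iota^2=\id$, and let $e$ be one of the two projectors $\frac12(\id\pm\Gamma_\iota)$. Assume that $eH^{2,0}(Y)\subseteq\Omega_t+\Omega_\ab$ for some $\iota$-invariant $t$. Let $D\in CH^1(Y)$ be such that
$$\int_Y\omega\wedge\overline\omega\wedge D\ne0\quad\text{for all non-zero }\omega\in eH^{2,0}(Y).$$
Then there are a motive $T$ of type $2$ and a morphism $v=ve:\h(Y)\to T$ such that $v^*$ maps $H^{2,0}(T)$ bijectively onto $eH^{2,0}(Y)$ and $vD\,{}^tv$ is an isomorphism.
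\end{proposition}
\begin{proof}
We may assume that $t$ is a morphism to $\PP^1$. Indeed, let $\sigma:Y'\to Y$ be an equivariant resolution of the indeterminacies of $t$, and suppose that $v'$ works for $(Y',\sigma^*D)$. Then $v=v'\,{}^t\Gamma_\sigma$ works for $(Y,D)$ by lemma \ref{birational}(i), because $D\circ\Gamma_\sigma=\Gamma_\sigma\circ\sigma^*D$ and ${}^t\Gamma_\sigma\Gamma_\sigma\equiv\id$. \medskip

\emph{Claim.} Let $w=we:\h(Y)\to\tr(S)$ be such that $b:=wD\,{}^tw\in\End(\tr(S))$ is algebraic over $\Q$. Then there is an idempotent $q\in\End(\tr(S))$ such that, for $v=qw:\h(Y)\to(S,q)$, the morphism $vD\,{}^tv$ is an isomorphism and $v^*$ and $w^*$ have the same image on two-forms. \medskip

Choose an idempotent $q\in\Q[b]$ such that $b$ is invertible on the image of $q$ and nilpotent on its kernel. Since ${}^tb=b$, we have ${}^tq=q$, so that $vD\,{}^tv=qbq$ is an automorphism of $(S,q)$. For $x,y\in H^{2,0}(S)$ we have
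$$\int_Sb^*x\wedge\overline y=\int_Yw^*x\wedge\overline{w^*y}\wedge D.$$
Thus $b^*$ is Hermitian on $H^{2,0}(S)$, hence diagonalisable, hence zero on the kernel of $q^*$. Taking $y=x$ in this kernel and using the assumption on $D$, we get $w^*x=0$. This proves the claim. \medskip

We first deal with $\Omega_t$. Let $K=\C(t)$. The projector onto $\h_1(Y_K)$ factors as
$$\h(Y_K)\stackrel{a}{\longrightarrow}\h(C)\stackrel{s}{\longrightarrow}\h(Y_K)$$
for a curve $C$ over $K$. Let $S\to\PP^1$ be a smooth projective model of $C$, extend $a$ and $s$ to relative correspondences over $\PP^1$, and put $w_1=\pi^{tr}ae$. Since $aeDe\,{}^ta$ is a relative correspondence, $w_1D\,{}^tw_1$ is algebraic by lemma \ref{birational}(iii).

Let $\omega\in\Omega_t$. Over the regular values of $t$ we can write $\omega=dt\wedge\alpha$, with $\alpha$ a holomorphic relative one-form. The correspondence $sa$ acts on holomorphic forms by pull-back and trace along its components, and on these components the two pull-backs of $t$ agree. Hence $(sa)^*\omega=dt\wedge\alpha'$, where $\alpha'$ is obtained by letting $sa$ act on $\alpha$ in each general fibre. That action is the identity on $H^1$. So $\omega=a^*s^*\omega$, and the image of $w_1^*$ contains $e\Omega_t$. The claim gives $v_1=v_1e:\h(Y)\to T_1$, with $T_1$ of type $2$, such that $v_1D\,{}^tv_1$ is invertible and the image of $v_1^*$ contains $e\Omega_t$.

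We now deal with $\Omega_\ab$. Taking a disjoint union, we may use a single $\theta:W\to Y$ to span it. Choose a complex curve $C_1$ and a morphism $g:\h(W)\to\h(C_1)$ with $g^*$ surjective on $H^{1,0}$. If $\delta:W\to W\times W$ is the diagonal, put
$$w=\pi^{tr}\,(g\otimes g)\,\Gamma_\delta\,{}^t\Gamma_\theta\,e:\h(Y)\to\tr(C_1\times C_1),\qquad
w_2=w-(wD\,{}^tv_1)(v_1D\,{}^tv_1)^{-1}v_1.$$
The image of $w^*$ contains $e\Omega_\ab$. So the images of $v_1^*$ and $w_2^*$ on two-forms span $eH^{2,0}(Y)$. Moreover $w_2D\,{}^tv_1=0$. By lemma \ref{abelian}(i) the claim applies to $w_2$, and gives a morphism $v_2$.

Put $v=(v_1,v_2)$. The morphism $vD\,{}^tv$ is diagonal with invertible entries. In particular $v$ is split surjective, so $v^*$ is injective.
\end{proof}

The hypothesis on two-forms always holds outside general type; compare \cite{Tankeev}.

\begin{proposition}\label{nongeneral}
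Let $Y$ be a connected threefold that is not of general type, and let $\iota$ be an automorphism with $\iota^2=\id$. Then $H^{2,0}(Y)=\Omega_t+\Omega_\ab$ for some non-constant $\iota$-invariant $t$.
\end{proposition}
\begin{proof}
We may assume that $H^{2,0}(Y)\neq0$. Any $\iota$-stable subfield of $\C(Y)$ that strictly contains $\C$ contains a non-constant invariant function.

Suppose first that there is a dominant rational map $\theta:S\times C\dashrightarrow Y$, with $C$ a curve and $S$ an abelian or a K3 surface. If $S$ is abelian, then $H^{2,0}(Y)=\Omega_\ab$. If $S$ is a K3 surface, then $H^{2,0}(Y)=\C\omega$ and $\theta^*\omega$ comes from $S$. The functions $t$ with $dt\wedge\omega=0$ form a $\iota$-stable field. For a non-constant $s\in\C(S)$ this field contains the traces $\theta_*(s^k)$, $k\ge1$, and these are not all constant. So the proposition holds in both cases.

We now use the minimal model program and abundance for threefolds \cite{Flips}. \medskip

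$\bullet$ $\kappa(Y)=-\infty$. Then $Y$ is uniruled, and its holomorphic forms come from the base $S$ of its maximal rationally connected fibration. This base is a surface. Take $t$ in the stable field $\C(S)$.

$\bullet$ $\kappa(Y)=0$. The index one cover $W$ of a minimal model has canonical singularities and trivial canonical class. These singularities are rational, so Serre duality gives $h^1(\cO_W)=h^2(\cO_W)\ne0$. By Kawamata \cite[\S8]{Kawamata}, the Albanese map of such a variety becomes a product after a finite \'etale base change. Hence $Y$ is dominated by an abelian threefold or by the product of a K3 surface and an elliptic curve.

$\bullet$ $\kappa(Y)=1$. Let $Y\dashrightarrow C$ be the Iitaka fibration. If all two-forms vanish on its general fibres, take $t\in\C(C)$. Otherwise the minimal models of these fibres are K3 or abelian surfaces, and their $H^{2,0}$ is spanned by a locally constant class. By the local Torelli theorem they form an isotrivial family. So $Y$ is dominated by a product as above.

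$\bullet$ $\kappa(Y)=2$. The Iitaka fibration $Y\dashrightarrow S$ has fibres of genus one, and their $j$-invariant is a $\iota$-invariant function. Suppose that $j$ is constant. There is then a generically finite map $\theta:S'\times E\dashrightarrow Y$ over $S$, with $E$ an elliptic curve. The form $\theta^*\omega$ is the sum of a form on $S'$ and of a product of one-forms. Taking traces shows that $\omega\in\Omega_t+\Omega_\ab$ for any $t\in\C(S)$.

Suppose that $j$ is not constant. Near a general fibre, $Y$ is the quotient of an open subset of $\C^3$, with coordinates $(z,\tau,s)$, by $z\mapsto z+1$ and $z\mapsto z+\tau$. Write
$$\omega=dz\wedge(a\,d\tau+b\,ds)+c\,d\tau\wedge ds.$$
The functions $a$ and $b$ are doubly periodic, hence independent of $z$. Also $c(z+1)=c(z)$ and $c(z+\tau)=c(z)-b$. So $\partial c/\partial z$ is independent of $z$, it vanishes by the first relation, and $b=0$ by the second. Thus $d\tau\wedge\omega=0$, and we take $t=j$.
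\end{proof}

\begin{corollary}\label{base}
A threefold $B$ has property {\rm (ML)} if it is not of general type or if $H^{2,0}(B)=0$.
\end{corollary}
\begin{proof}
Let $A$ be ample. The pair $(\h(B),A)$ satisfies (L): this is trivial in the second case, and follows in the first from propositions \ref{criterion} and \ref{nongeneral} with $\iota=e=\id$. Proposition \ref{assemble} gives a self-dual Murre decomposition. The Lefschetz morphisms are isomorphisms by the hard Lefschetz theorem and lemma \ref{abelian}(ii).
\end{proof}

\section{Murre's conjectures for flat families of quadrics over a threefold}\label{quadrics}

Let $f:X\to B$ be a quadric bundle of relative dimension $n$ over a threefold, and let $U=B\setminus\Delta$. When $n$ is even, the two families of maximal linear subspaces of the smooth fibres define an \'etale double cover $Y_U\to U$. Let $Y_0$ be the normalisation of $B$ in $Y_U$. Let $Y$ be an equivariant resolution of $Y_0$ that is an isomorphism over the smooth locus. We write $\rho:Y\to B$ for the projection, $\iota$ for the involution, and $e=\frac12(\id-\Gamma_\iota)$. If $Y$ is disconnected, then $Y=B\sqcup B$. Here is our main result.

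\begin{theorem}\label{main}
Assume that $B$ has property {\rm (ML)}. Then $X$ has property {\rm (ML)} if $n$ is odd, and also if $n$ is even and one of the following conditions holds: \medskip

{\rm (a)} $\kappa(B,\Delta)\ge1$;

{\rm (b)} $K_B+\frac12\Delta$ is not big;

{\rm (c)} $eH^{2,0}(Y)=0$.
\end{theorem}

\begin{corollary}\label{cor}
The variety $X$ has property {\rm (ML)} in each of the following cases: \medskip

$\bullet$ $-K_B$ is pseudo-effective;

$\bullet$ $B$ is simply connected and $b_2(B)=1$;

$\bullet$ $B$ is not of general type and $\kappa(B,\Delta)\ge1$.
\end{corollary}
\begin{proof}
In the first case $B$ is not of general type, and in the second $H^{2,0}(B)=0$. So in all cases $B$ has property (ML) by corollary \ref{base}, and we may assume that $n$ is even. In the first case, if (b) fails, then $\frac12\Delta=(K_B+\frac12\Delta)-K_B$ is big and (a) holds. In the second case $\Delta$ is ample or zero. If it is ample, (a) holds. If it is zero, then $Y=B\sqcup B$ and (c) holds. The third case is (a).
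\end{proof}

We study the double cover first, and then prove the theorem.

\subsection{The discriminant double cover}

In this subsection $n$ is even. The smoothness of $X$ restricts the singularities of $Y_0$.

\begin{lemma}\label{canonical}
The cover $Y_0\to B$ is branched exactly along $\Delta$, and $Y_0$ has canonical singularities. Every prime divisor contracted by $Y\to Y_0$ is uniruled.
\end{lemma}
\begin{proof}
Fix $b\in\Delta$ and work in a small analytic neighbourhood, with coordinates $u_1,u_2,u_3$. The sheaves $\cO$ and $\cO(1)$ on $X_b$ have no higher cohomology. So $\cO(1)$ and its sections extend, and $X$ is locally defined in $\PP^{n+1}\times B$ by a quadratic form $q$. Let $r\geq 1$ be its corank at $b$. We can write $q=q_0\oplus q'$, where $q_0$ is non-degenerate and $q'$ is a form in $r$ variables with
$$q'=u_1Q_1+u_2Q_2+u_3Q_3+O(|u|^2).$$
Since $X$ is smooth along the vertex $\PP^{r-1}$ of $X_b$, the forms $Q_i$ have no common zero there. Hence $r\le3$.

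A general pencil in the system $\sum u_iQ_i$ has $r$ distinct degenerate members. This is clear for $r=1$. For $r=2$ the pencil defines a double cover of $\PP^1$, which has two branch points. For $r=3$ it is, by Bertini's theorem, a pencil of conics through four distinct points. So the restriction of $\det q$ to a general smooth surface through $b$ has an ordinary point of multiplicity $r$.

It follows that $\det q$ is reduced, and that the hypersurface $w^2=\det q$ is normal. This hypersurface is therefore a local model of $Y_0$. It has a hyperplane section that is smooth or has a singularity of type $A_1$ or $D_4$. A threefold singularity with a Du Val hyperplane section is canonical \cite[\S5.3]{KM}. Finally, the fibres of a resolution of canonical singularities are rationally chain connected \cite{HM}. So a general point of an exceptional prime divisor lies on a contracted rational curve, and this curve is contained in that divisor.
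\end{proof}

\begin{proposition}\label{pencil}
Under any of the conditions {\rm (a)}, {\rm (b)}, {\rm (c)}, there is a non-constant $t\in\C(B)$ such that $eH^{2,0}(Y)\subseteq\Omega_t+\Omega_\ab$.
\end{proposition}
\begin{proof}
Case (c) is trivial. The class $K_{Y_0}$ is the pull-back of $K_B+\frac12\Delta$, so in case (b) the variety $Y$ is not of general type. We apply proposition \ref{nongeneral} to $Y$, or to $B$ if $Y=B\sqcup B$.

Assume (a) and let $\omega\in eH^{2,0}(Y)$. For a prime divisor $E\subset Y$ we have $\int_E\omega\wedge\overline\omega\ge0$, with equality if and only if $\omega$ restricts to zero on $E$. Let $E$ be a component of $\rho^*\Delta$. If $E$ is contracted in $Y_0$, it is uniruled, so $\omega|_E=0$. Otherwise $\iota$ fixes $E$ pointwise, and $\omega|_E=(\iota^*\omega)|_E=-\omega|_E$. Therefore
$$\int_Y\omega\wedge\overline\omega\wedge\rho^*\Delta=0.$$
Choose linearly independent sections $s_0,s_1$ of a multiple $k\Delta$ and put $t=s_1/s_0$. Each divisor $\rho^*\{s_1=\tau s_0\}$, for $\tau\in\C$, is effective and linearly equivalent to $k\rho^*\Delta$. So $\omega$ restricts to zero on each of its components. This means that $\omega\in\Omega_t$.
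\end{proof}

\subsection{Proof of theorem \ref{main}}

Fix an ample class $h$ on $X$. Put $d=n+3$ and $m=\lceil n/2\rceil$, and define $\nu>0$ by $f_*(h^n)=\nu[B]$. A quadric $Q$ of dimension $n$ and corank $r$ is a cone with vertex $\PP^{r-1}$ over a smooth quadric, so that
\begin{equation}\label{fibres}
CH_l(Q)=\Q\quad\text{for }0\le l\le n,\ 2l\ne n+r.
\end{equation}
In particular this holds for $0\le l<m$.

Steps 1 and 2 split off the copies of $\h(B)$ and leave a self-dual motive $M$. They follow \cite{Vial1,Vial2}. Steps 3 and 4 prove the theorem provided that $M$ has dimension two or satisfies (L). Steps 5 to 7 deduce (L) from proposition \ref{pencil}. \medskip

\noindent\emph{Step 1. The copies of $\h(B)$.} Let $\cN\subseteq CH^*(X)$ be the $CH^*(B)$-module spanned by $1,h,\ldots,h^n$. We claim that it is spanned by classes
$$\xi_j\in h^j+\sum_{i<j}f^*CH^{j-i}(B)\,h^i\qquad(0\le j\le n)$$
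such that $f_*(\xi_i\xi_j)$ equals $\nu$ if $i+j=n$ and $0$ otherwise. Let $J$ be the antidiagonal permutation matrix. The matrix $G=(f_*h^{i+j})_{i,j}$ has the form $\nu J(1+N)$, where $N$ is strictly upper triangular and $N_{ij}\in CH^{j-i}(B)$. Since $G$ is symmetric, ${}^tNJ=JN$. The matrix $R=(1+N)^{-1/2}$ is a polynomial in $N$, so ${}^tRGR=\nu J$. We take $\xi_j=\sum_if^*(R_{ij})h^i$.

Put $\psi_j=\Gamma_f\circ\xi_j:\h(X)\to\h(B)(j)$. For every $c\in CH^*(X)$ we have
\begin{equation}\label{push}
\Gamma_f\circ c\circ{}^t\Gamma_f=f_*c.
\end{equation}
Hence the $p_j=\nu^{-1}\,{}^t\psi_{n-j}\,\psi_j$ are mutually orthogonal idempotents, ${}^tp_j=p_{n-j}$, and $\psi_j$ identifies $(X,p_j)$ with $\h(B)(j)$. Let $p=\id-\sum p_j$. It is a relative correspondence over $B$, it is its own transpose, and
\begin{equation}\label{kill}
p\circ c\circ{}^t\Gamma_f=0\quad\text{for all }c\in\cN.
\end{equation}
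With $M=(X,p,-m)$ we obtain
\begin{equation}\label{split}
\h(X)=\bigoplus_{j=0}^n\h(B)(j)\oplus M(m).
\end{equation}
We set $\lambda=p\circ h\circ p:M\to M(1)$. \medskip

\noindent\emph{Step 2. The Chow groups of $M$ in low dimension.}

\begin{lemma}\label{low}
For $l\le m$, the group $p_*CH_l(X)$ is spanned by the images under $p_*$ of cycles contained in closed fibres of $f$. It is zero for $l<m$.
\end{lemma}
\begin{proof}
Let $V\subset X$ be a subvariety of dimension $l$ whose image $Z$ has dimension $s\ge1$, and let $\eta$ be the generic point of $Z$. By \eqref{fibres} we have $CH_{l-s}(X_\eta)=\Q$: the geometric generic fibre is isomorphic as a scheme to a very general closed fibre, and extension of the base field is injective on rational Chow groups \cite[\S2]{Vial2}. So for some $c\in\Q$ the cycle $[V]-c\,h^{n-l+s}f^*[Z]$ is supported over a proper closed subset of $Z$. Its second term is killed by $p$, by \eqref{kill}. Induction on $s$ gives the first assertion. For $l<m$, the group $CH_l(X_b)$ is spanned by $h^{n-l}f^*[b]$, which is also killed by $p$.
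\end{proof}

An effective complex motive with $CH_0=0$ has the form $P(1)$ with $P$ effective; see \cite{KS} and \cite[Theorem 2.1]{Vial3}. Applying this $m$ times shows that $M$ is effective. Thus $M$ is a self-dual motive of dimension $k=d-2m$. This is $2$ if $n$ is odd and $3$ if $n$ is even.

In Steps 3 and 4 we assume, if $n$ is even, that $(M,\lambda)$ satisfies (L). \medskip

\noindent\emph{Step 3. The Murre decomposition of $X$.} The class $A=f_*(h^{n+1})$ is ample. Indeed, write $h=h'+f^*H$ with $h'$ and $H$ ample rational classes. Then $A=f_*(h'^{\,n+1})+(n+1)\nu H$. The first term is nef, because its degree on a curve $C$ is $h'^{\,n+1}\cdot f^*[C]$ and $f$ is flat.

Choose a self-dual Murre decomposition $\{\pi_a^B\}$ of $B$ that satisfies the motivic Lefschetz conjecture for $A$, and write $\h_a=(B,\pi^B_a)$. Decompose $M$ by proposition \ref{assemble}. Using \eqref{split}, set
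$$\h_i(X)=\bigoplus_{a+2j=i}\h_a(j)\oplus M_{i-2m}(m).$$
This is a decomposition as in (A). It is self-dual, because transposition exchanges the idempotents $\nu^{-1}\,{}^t\psi_{n-j}\,\pi_a^B\,\psi_j$ with indices $(a,j)$ and $(6-a,n-j)$.

If $CH_l(\h_a(j))\ne0$, then $2(l-j)\le a\le 3+l-j$, so $2l\le a+2j\le d+l$. Likewise, if $CH_l(M_a(m))\ne0$, then $2l\le a+2m\le k+m+l\le d+l$. This proves (B). The group $CH_l(\h_{2l}(X))$ injects into homology because it does so on each summand. This proves (D). \medskip

\noindent\emph{Step 4. The motivic Lefschetz conjecture for $X$.} Let $i<d$ and let $w_i:\h(X)\to\h_i(X)$ be the projection. We must show that $L_i=w_i\,h^{d-i}\,{}^tw_i$ is an isomorphism. It is bijective on homology by the hard Lefschetz theorem.

For $a=0,1$, the Lefschetz isomorphism $\h_{6-a}\to\h_a(3-a)$ factors through a twist of the motive of a complete intersection of dimension $a$ in $B$. So $\h_0$, $\h_1$, $\h_5$ and $\h_6$ are of abelian type. So are $M_0$, $M_1$ and $\un(1)^{\oplus r}$. By lemma \ref{abelian}(ii), it suffices to invert the block of $L_i$ given by the other summands. These are the $\h_a(j)$ with $a\in\{2,3,4\}$, together with $T(m)$ when $n$ is even and $i=d-1$.

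Let $a+2j=a'+2j'=i$. By \eqref{push}, the corresponding entry of $L_i$ is
$$\pi^B_a\circ f_*(\xi_j\,\xi_{j'}\,h^{d-i})\circ\pi^B_{6-a'}.$$
The class in the middle has codimension $3-\frac12(a+a')$. It is zero if $a+a'>6$, and it equals $\nu[B]$ if $a+a'=6$. There are three cases. \medskip

$\bullet$ If $i=2$, the only summand is $\h_2$. The entry is $\pi_2^B\circ A\circ\pi_4^B$, which is invertible by our choice of decomposition.

$\bullet$ If $i\geq3$ is odd, the only summand is a twist of $\h_3$. The entry is multiplication by $\nu$.

$\bullet$ If $i\ge4$ is even, a twist of $\h_2$ and a twist of $\h_4$ both occur. The block has the form $\left(\begin{smallmatrix}*&\nu\\ \nu&0\end{smallmatrix}\right)$, so it is invertible. \medskip

Finally let $n=2m$ and $i=2m+2$. The entries linking $T(m)$ to $\h_2(m)$ and to $\h_4(m-1)$ factor, up to transposition, through $p\circ h\xi_j\circ{}^t\Gamma_f$ with $j\le m$. They vanish by \eqref{kill}, because $j+1\le n$. The diagonal entry of $T(m)$ is $v\lambda\,{}^tv$, which is invertible by (L). So $L_i$ is an isomorphism in all cases.

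This proves the theorem for odd $n$. From now on $n=2m$, and $H^{a,b}(M)$ is identified with $p^*H^{a+m,b+m}(X)$. \medskip

\noindent\emph{Step 5. A correspondence between $M$ and $Y$.} For $y\in Y_U$ over $b\in U$, let $\ell_y\in CH_m(X_b)$ be the class of a linear subspace in the family $y$. There is a class $\ell\in CH^m(X\times_BY_U)$ that restricts to $\ell_y$ over each $y$. Indeed, it exists over the generic points by Galois descent for rational Chow groups. Any extension has the required restrictions, because their cohomology classes are locally constant and the Chow groups of a smooth quadric inject into cohomology.

Extend $\ell$ to a class in $CH_{m+3}(X\times_BY)$ and put
$$\phi=e\circ\ell\circ p:M\longrightarrow\h(Y).$$
This is a relative correspondence over $B$.

\begin{lemma}\label{twoforms}
The maps $\phi^*:eH^{2,0}(Y)\to H^{2,0}(M)$ and $({}^t\phi)^*:H^{2,0}(M)\to eH^{2,0}(Y)$ are bijective.
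\end{lemma}
\begin{proof}
It suffices to show that both are injective. For $b\in U$, the classes $\ell_y$ and $\ell_{\iota y}$ form a basis of $CH_m(X_b)$, in which $h^m$ has positive coordinates. So $h^m$ and $\ell_y-\ell_{\iota y}$ also form a basis. On $CH_m(X_b)$ the correspondence $p$ induces the orthogonal projector onto $(h^m)^\perp$. The intersection form is non-degenerate and $h^m\cdot h^m\ne0$. So the projection $z_y$ of $\ell_y-\ell_{\iota y}$ satisfies $z_y\cdot z_y\neq0$.

The morphism $\phi\,{}^t\phi=e\phi\,{}^t\phi e$ is a three-dimensional relative correspondence. Over $U$, the scheme $Y\times_BY$ is the union of the graphs of $\id$ and $\iota$. Hence $\phi\,{}^t\phi\equiv c\,e$ for some $c\in\Q$. Restricting to a general fibre shows that $c$ is a non-zero multiple of $z_y\cdot z_y$. By lemma \ref{birational}(i), $\phi^*$ is injective on $eH^{2,0}(Y)$.

By lemma \ref{low}, $CH_0(M)$ is spanned by the groups $p_*CH_m(X_b)$. The class $h^mf^*[b]$ is killed by $p$. If $b\in\Delta$, it spans $CH_m(X_b)$ by \eqref{fibres}. If $b\in U$, the remaining generator satisfies $p_*(\ell_y-\ell_{\iota y})=2\,({}^t\phi)_*[y]$. So ${}^t\phi$ is surjective on $CH_0$, and lemma \ref{birational}(ii) applies.
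\end{proof}

\noindent\emph{Step 6. The operator $\lambda$ as a divisor class on $Y$.}

\begin{lemma}\label{divisor}
There is a class $D\in CH^1(Y)$ with the following properties.

{\rm (i)} If $T$ is of type $2$ and $v=ve:\h(Y)\to T$, then $v\,\phi\lambda\,{}^t\phi\,{}^tv=vD\,{}^tv$.

{\rm (ii)} If $\omega\in eH^{2,0}(Y)$ is non-zero, then $\int_Y\omega\wedge\overline\omega\wedge D\ne0$.
\end{lemma}
\begin{proof}
The morphism $\mu=\phi\lambda\,{}^t\phi$ is represented by a two-dimensional cycle on $Y\times_BY$. Let $\Sigma\subset Y$ be the inverse image of the singular locus of $\Delta$. As a set, $Y\times_BY$ is contained in the union of the graphs of $\id$ and $\iota$ and of $\Sigma\times\Sigma$. So $\mu=D_1+\Gamma_\iota\circ D_2+\mu'$, with $D_1,D_2\in CH^1(Y)$ and with $\mu'$ supported on $\Sigma\times\Sigma$. Put $D=D_1-D_2$. Since $\mu=e\mu e$, we get
$$\mu=eDe+e\mu'e.$$
Let $Z$ be a component of $\mu'$, and let $V$ be a resolution of its image under the second projection. By lemma \ref{canonical}, $V$ is a point, a curve or a birationally ruled surface. The morphism $[Z]:\h(Y)\to\h(Y)(1)$ factors through $\h(V)(1)$. The motive $\h(V)$ is a sum of motives of type $0$, of type $1$, and of the form $P(1)$ with $P$ effective. By lemma \ref{vanishing}(ii), every composite $T'\to\h(V)\to T$ is zero. So $v[Z]\,{}^tv=0$, which proves (i).

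As $H^{2,0}(V)=0$, the correspondence $\mu'$ also kills two-forms. Put $x=\phi^*\omega\in p^*H^{m+2,m}(X)$. Then
$$\int_Y\omega\wedge\overline\omega\wedge D=\int_Xx\wedge\overline x\wedge h.$$
The class $x$ has degree $d-1$, and it is non-zero by lemma \ref{twoforms}. By the Hodge--Riemann relations, (ii) will follow if $x$ is primitive, that is, if $h^2x=0$.

We check that $h^2x$ is orthogonal to $H^{m-1,m+1}(X)$. Since $M$ is effective, $H^{-1,1}(M)=0$. By \eqref{split}, the space $H^{m-1,m+1}(X)$ is therefore spanned by classes $\xi_jf^*y$ with $y\in H^*(B,\C)$ and $j\le m-1$. For such $j$ we have $j+2\le n$, so $h^2\xi_j\in\cN$. By \eqref{kill} the self-adjoint projector $p$ kills $h^2\xi_jf^*y$. This class is thus orthogonal to $x$.
\end{proof}

\noindent\emph{Step 7. Conclusion.} Together with Steps 3 and 4, the next proposition completes the proof of theorem \ref{main}. It makes no use of property (ML) for $B$.

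\begin{proposition}\label{primitive}
Let $X\to B$ be a quadric bundle of even relative dimension over any threefold. If {\rm (a)}, {\rm (b)} or {\rm (c)} holds, then $(M,\lambda)$ satisfies {\rm (L)}.
\end{proposition}
\begin{proof}
By proposition \ref{pencil} and lemma \ref{divisor}(ii), proposition \ref{criterion} applies to $(Y,e,D)$. Let $v:\h(Y)\to T$ be the morphism it provides, and consider $v\phi:M\to T$. It is bijective on $H^{2,0}$ by lemma \ref{twoforms}. By lemma \ref{divisor}(i), we have $(v\phi)\,\lambda\,{}^t(v\phi)=vD\,{}^tv$, which is an isomorphism.
\end{proof}

\begin{remark}
Steps 1 to 4 use only that $f$ is flat and that $CH_l(X_b)=\Q$ for all $l<n/2$ and all closed points $b$. This is the hypothesis on the fibres in \cite{Vial1}. For any such morphism of relative dimension $n\ge1$ to a threefold with property (ML), the total space therefore has property (ML) if $n$ is odd or if $H^{2,0}(M)=0$.
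\end{remark}

\subsection{The remaining case}

Removing the hypotheses of proposition \ref{primitive} would settle a well-known open problem.

\begin{proposition}\label{sharp}
Assume that $(M,\lambda)$ satisfies {\rm (L)} for every quadric surface bundle with $\Delta=0$ over a threefold. Then every smooth projective complex threefold satisfies the Lefschetz standard conjecture.
\end{proposition}
\begin{proof}
Let $W$ be a threefold with an ample class $A$, and let $\epsilon$ be a point of order two on an elliptic curve $E$. The involution $\iota(w,w',z)=(w',w,z+\epsilon)$ acts freely on $V=W\times W\times E$. It preserves the ample class
$$H=pr_1^*A+pr_2^*A+pr_3^*([0]+[\epsilon]).$$
A multiple of $H$ descends to a very ample class on $V/\iota$. Let $B$ be a general three-dimensional linear section of $V/\iota$, and let $Y\subset V$ be its inverse image. Write $\rho_*\cO_Y=\cO_B\oplus\eta$, with $\eta^2\simeq\cO_B$. The form $x_0x_1+x_2^2-x_3^2$ on $\cO_B^{\oplus3}\oplus\eta$ defines a quadric surface bundle with $\Delta=0$ whose double cover is $Y$.

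For $\omega\in H^{2,0}(W)$, the form $pr_1^*\omega-pr_2^*\omega$ on $Y$ is anti-invariant. Its push-forward to $W$ by $pr_1$ is a fixed non-zero multiple of $\omega$. Indeed, $[Y]$ is a multiple of $H^4$, the class $pr_{1*}(H^4)$ is a positive number, and $pr_{1*}(pr_2^*\omega\wedge H^4)=0$ for reasons of type.

By (L) and lemma \ref{twoforms}, there are thus a surface $S$ and a cycle of codimension two on $W\times S$ that induces a surjection $H^{2,0}(S)\to H^{2,0}(W)$. By a criterion of Charles \cite[\S2]{Charles}, this implies the Lefschetz standard conjecture for $W$ in degree two. In degrees zero and one the conjecture always holds.
\end{proof}

The base used in this proof is not known to have property (ML). So proposition \ref{sharp} does not show that the case left open in theorem \ref{main} is equally hard. We do not know how to treat that case, even for rational $B$.

\end{document}
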